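\documentclass[onecolumn,english,aps,prx,notitlepage]{revtex4-1}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\diag}{diag}
\newcommand{\tO}{\widetilde O}
\newcommand{\ninc}{n_{\mathrm{inc}}}

\begin{document}
\title{Sharp dephasing threshold between Markovianity and non-Markovianity\\ for a qubit coupled to an XX chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dynamics of a spin chain can be probed by attaching a qubit to it and asking whether information flows back to the qubit. For a dephasing XX chain of $N$ sites, second-order perturbation theory has suggested that the backflow stops at a dephasing strength $\gamma_c\propto1/(N+1)$, which vanishes for an infinite chain. Here, we determine the threshold of the exact Lindblad dynamics, taking into account all times and all initial states of the qubit. For a resonant qubit with coupling $g$ and a chain with exchange $J$ and even length, we prove that $\gamma_c\sim g^2/J+\mu_*J/[4(N+1)]$ as $g/J\to0$ and $N\to\infty$, at any relative rate. The constant $\mu_*\approx0.9356$ is fixed by the overshoot of an Airy front. For the semi-infinite chain, $\gamma_c=g^2/J$ holds exactly for all sufficiently small $g$. The main step is to show that excitations scattered back by the noise never make the population of the qubit rise. For a localized chain the threshold stays positive as $g\to0$, so its scaling distinguishes the two kinds of dynamics.
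\end{abstract}
\maketitle

\section{Introduction}

A single qubit attached to a many-body system is an economical detector of that system's dynamics. A basic property that it can reveal is memory. Following Breuer, Laine, and Piilo~\cite{BLP}, we call the evolution of the qubit \emph{Markovian} if the trace distance between any two of its states never increases, and \emph{non-Markovian} otherwise.

Zuo, Yang, and Liu~\cite{ZYL} used this idea to distinguish delocalized, localized, and dephasing XX chains. They extended the time-convolutionless method to a noisy bath and computed the population of the qubit with the second-order generator. Keeping the dominant mode of a chain of even length $N$, they estimated that backflow disappears at $\gamma_c\approx0.862/(N+1)$ for exchange $J=4$. They concluded that arbitrarily weak dephasing makes the infinite chain a Markovian bath. Markovianity, however, is a statement about all times, and a truncated expansion does not control all times. For instance, the second-order population decays to zero, whereas the exact one tends to $1/(N+1)$.

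Nonperturbative results are available for related problems. Memory effects have been analyzed for the noiseless XX chain~\cite{Apollaro}, for Anderson-localized lattices~\cite{Lorenzo}, and for an emitter in front of a mirror in a dispersionless waveguide~\cite{Tufarelli}. The closest works are two papers by Longhi on semi-infinite lattices. For a lattice with uniform \emph{loss}, he found a critical loss rate at which the long-time decay of the emitter's amplitude changes from oscillatory to exponential~\cite{LonghiLoss}. That amplitude coincides with the coherence of our qubit, and in our notation his transition lies at $\gamma=g^2/J$, where $g$ is the qubit--chain coupling. For a lattice with \emph{dephasing}, he obtained a diffusive $t^{-1/2}$ tail of the population from numerics and from rate equations valid at strong dephasing~\cite{LonghiDeph}. These results do not decide when the dephasing chain is Markovian. That requires monotonicity at every time, and dephasing, unlike loss, sends excitations back to the qubit.

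In this work we settle this question at weak coupling. We prove that
\begin{equation}\label{eq:main}
\gamma_c=[1+o(1)]\left[\frac{g^2}{J}+\frac{\mu_*J}{4(N+1)}\right],
\qquad
\mu_*=\ln\left[2\max_x\int_x^\infty\Ai(x')\,dx'\right]\approx0.9356,
\end{equation}
as $g/J\to0$ and $N\to\infty$ through even values, with no relation imposed between the two limits. For $N=\infty$ and small $g$, the qubit is Markovian if and only if $\gamma\ge g^2/J$. Equation~\eqref{eq:main} replaces the estimate of Ref.~\cite{ZYL} by the sharp constant and adds a term that dominates for long chains.

The paper is arranged as follows. Section~\ref{sec:exact} derives the exact reduced dynamics and states the result precisely. Section~\ref{sec:coh} treats the coherence of the qubit, and Sec.~\ref{sec:pop} its population. Section~\ref{sec:app} applies the analysis to infinite chains with and without disorder. Sections~\ref{sec:disc} and~\ref{sec:conc} contain the discussion and the conclusion.

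\section{Exact Reduced Dynamics of the Qubit}\label{sec:exact}

We consider the model of Ref.~\cite{ZYL},
\begin{gather}
\dot\rho=-i[H,\rho]+\gamma\sum_{j=1}^N(\sigma_j^z\rho\,\sigma_j^z-\rho),\\
H=\omega_0\sigma^+\sigma^-+J\sum_{j=1}^{N-1}(S_j^xS_{j+1}^x+S_j^yS_{j+1}^y)+\sum_{j=1}^Nh_jS_j^z+g(\sigma^+S_1^-+\sigma^-S_1^+).
\end{gather}
The chain starts with all spins down, and the qubit, labeled site $0$, starts in an arbitrary state. Until Sec.~\ref{sec:app} we take $\omega_0=h_j=0$ and $N$ even. We choose units with $J=2$ and write
\begin{equation}
\kappa=2\gamma,\qquad M=N+1,\qquad\delta=\kappa-g^2,\qquad\beta=1+\kappa .
\end{equation}

At most one spin is ever up. After a change of phases of the site states, the one-excitation block of $\rho$ obeys the Haken--Strobl equation~\cite{HS}
\begin{equation}\label{eq:HS}
\dot\rho=\mathcal L\rho=K\rho+\rho K^T+2\kappa\,\Pi\rho .
\end{equation}
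Here $K_{10}=-K_{01}=g$, while $K_{j+1,j}=-K_{j,j+1}=1$ and $K_{jj}=-\kappa$ for $j\ge1$. The projector $\Pi$ keeps the entries $\rho_{jj}$ with $j\ge1$. Coherences with the all-down state evolve with $U(t)=e^{tK}$.

Let $c(t)=U_{00}(t)$, and let $n(t)=\rho_{00}(t)$ for $\rho(0)=|0\rangle\langle0|$. The qubit channel multiplies the excited population by $n$ and the coherence by $c$. Two states whose populations differ by $X$ and whose coherences differ by $Y$ evolve to trace distance $(n^2X^2+|c|^2|Y|^2)^{1/2}$. Therefore \emph{the qubit is Markovian exactly when both $|c|$ and $n$ are nonincreasing}.

Put $\psi_j=U_{j0}$, and note that $U_{kj}=(-1)^{j+k}U_{jk}$. Hats denote Laplace transforms. Treating the last term of Eq.~\eqref{eq:HS} as a source gives the usual renewal equation, whose solution is
\begin{equation}\label{eq:renewal}
n=c^2+\ninc,\qquad \hat n_{\rm inc}(z)=a(z)^TW(z)^{-1}a(z),\qquad W=\frac1{2\kappa}-T,
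\end{equation}
with $a_j=\widehat{\psi_j^2}$ and $T_{jk}=\widehat{U_{jk}^2}$ for $j,k\ge1$. The term $\ninc$ describes excitations that return after being scattered by the noise. We have $W^{-1}=2\kappa+4\kappa^2\Pi(z-\mathcal L)^{-1}\Pi$, and $e^{t\mathcal L}$ contracts the Hilbert--Schmidt norm. Hence
\begin{equation}\label{eq:contr}
\|W(z)^{-1}\|\le2\kappa\,(1+2\kappa/\Re z),\qquad\Re z>0 .
\end{equation}

The amplitudes can be written explicitly. With $\zeta(s)=(\sqrt{s^2+4}-s)/2$, the solution of $su_j=u_{j-1}-u_{j+1}$ with $u_0=1$ and $u_M=0$ is
\begin{equation}\label{eq:u}
u_j(s)=\frac{\zeta^j+(-1)^j\zeta^{2M-j}}{1+\zeta^{2M}} .
\end{equation}
Let $U^0$ be the propagator of the chain at $g=0$, so that $\|U^0(t)\|=e^{-\kappa t}$. Block inversion of $w-K$ gives, with $s=w+\kappa$ and $j,k\ge1$,
\begin{equation}\label{eq:amp}
\hat c(w)=\frac1{w+g^2u_1(s)},\qquad\hat\psi_j=g\,\hat c\,u_j,\qquad\hat U_{jk}=\hat U^0_{jk}+(-1)^kg^2\hat c\,u_ju_k .
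\end{equation}

We can now state the result.

\medskip\noindent\textbf{Theorem.} \emph{For each $0<\epsilon<\mu_*$ there are $g_\epsilon>0$ and $N_\epsilon$ such that the following hold for $0<g\le g_\epsilon$ and even $N\ge N_\epsilon$.}

(a) \emph{The qubit is Markovian for every $\kappa\ge g^2+(\mu_*+\epsilon)/M$.}

(b) \emph{It is non-Markovian for every $\kappa\le(1-\epsilon)(g^2+\mu_*/M)$. If $M\le g^{-5}$, it is non-Markovian for every $\kappa\le g^2+(\mu_*-\epsilon)/M$.}

\noindent\emph{Moreover, there is $g_0>0$ with the following property.}

(c) \emph{For $N=\infty$ and $0<g\le g_0$, the qubit is Markovian if and only if $\kappa\ge g^2$.}
\medskip

Parts (a) and (b) give Eq.~\eqref{eq:main}. To prove them it suffices to exclude a sequence of counterexamples with $g\to0$ and $M\to\infty$. All limits below refer to such a sequence, and we pass to subsequences freely. Constants implied by $O$, $\lesssim$, and $\asymp$ are uniform along the sequence and in the time and Laplace variables. The symbol $\tO$ also allows a fixed power of $\ln(1/g)$.

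\section{Coherence of the Qubit}\label{sec:coh}

\subsection{Echo Expansion}

Equation~\eqref{eq:u} splits $u_1$ into a direct term and echoes from the far end of the chain,
\begin{equation}
u_1=\zeta+\sum_{m\ge1}(-1)^m\left(\zeta^{2mM-1}+\zeta^{2mM+1}\right).
\end{equation}
The power $\zeta^\nu$ is the transform of $\chi_\nu(t)=\nu J_\nu(2t)/t$, where $J_\nu$ is a Bessel function. For a damping $\alpha\ge0$, to be chosen later, define
\begin{equation}
B_\nu(t)=\int_0^te^{-\alpha t'}\chi_\nu(t')\,dt',\quad R_\nu=\sum_{m\ge0}(-1)^mB_{\nu+2mM},\quad D=R_{2M-1}+R_{2M+1},\quad S=B_1-D .
\end{equation}
Write $c=e^{-(\kappa-\alpha)t}\tilde c$ and $-\dot c=g^2e^{-(\kappa-\alpha)t}\phi$. With $*$ denoting convolution in time, Eq.~\eqref{eq:amp} is equivalent to
\begin{equation}\label{eq:volterra}
\tilde c=1+(\kappa-\alpha-g^2S)*\tilde c,\qquad\phi=S+(\kappa-\alpha-g^2S)*\phi .
\end{equation}

We use two classical facts. First, by Sturm comparison, the areas of the successive arches of $\sqrt x\,J_\nu(x)$ decrease for $\nu>1/2$~\cite{Makai}. The same then holds for $e^{-\alpha t}\chi_\nu$, and damping can only lower the ratio of the second area to the first. Let $t_\nu$ be the first positive zero of $\chi_\nu$. Then $B_\nu$ increases up to $b_\nu=B_\nu(t_\nu)$, and afterwards stays between $b_\nu$ and its first local minimum.

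Second, the uniform Airy approximation of $J_\nu$ for large $\nu$~\cite{DLMF} gives
\begin{equation}\label{eq:airy}
t_\nu=\frac\nu2+O(\nu^{1/3}),\quad t_{\nu+2}-t_\nu=O(1),\quad|\chi_\nu|\lesssim\nu^{-1/3},\quad\int_0^{t_\nu}\Big|t-\frac\nu2\Big|\chi_\nu\,dt\lesssim\nu^{1/3}.
\end{equation}
It also shows that the integrals of $\chi_\nu$ up to its first and second zeros tend to $A_1\approx1.27435$ and $A_2\approx0.81$. These are the integrals of $\Ai$ from its first and second zeros to $+\infty$. The number $A_1$ is the known Gibbs-like overshoot of a dispersive front~\cite{Biondini}, and $\mu_*=\ln(2A_1)$.

Since $B_\nu(\infty)=\zeta(\alpha)^\nu$ and $A_2/A_1>0.6$, we obtain for all large $\nu$ and all $\alpha\ge0$
\begin{equation}\label{eq:B}
0\le B_\nu\le b_\nu,\qquad B_\nu(t)\ge0.6\,b_\nu\ \ (t\ge t_\nu),\qquad1\le b_\nu/\zeta(\alpha)^\nu\le1/0.6 .
\end{equation}
If $\alpha\nu$ is bounded, then $b_\nu/\zeta(\alpha)^\nu\to A_1$. For $\nu=1$, Eq.~\eqref{eq:B} holds with some positive constant in place of $0.6$. Bounding the tail of the integral by one arch, we also see that $k(t)\equiv\zeta(\alpha)-B_1(t)=O[(1+t)^{-3/2}]$. Finally, $\chi_{\nu+\nu'}=\chi_\nu*\chi_{\nu'}$ and $|J_\nu(2t)|\le t^\nu/\nu!$ imply
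\begin{equation}\label{eq:conv}
B_{\nu+\nu'}(t)\le B_\nu(t)\sup_{t'\le t}B_{\nu'}(t')\ \ (t\le t_\nu),\qquad\qquad B_\nu(t)\le(et/\nu)^\nu\ \ (t\ge0).
\end{equation}

\subsection{Above the Threshold}

Assume $\delta M\ge\mu_*+\epsilon$. Choose $\alpha\in[\delta,\kappa]$ as the root of $\alpha+g^2\zeta(\alpha)=\kappa$. The kernel in Eq.~\eqref{eq:volterra} is then $g^2(k+D)$. The damping per round trip, $\theta=\zeta(\alpha)^{2M}$, obeys $2A_1\theta\le e^{-\epsilon}+o(1)$, so $\theta<0.393$. We may assume that either $\theta\to0$ or $\alpha M$ is bounded.

For $\nu=2M\pm1$ and $\nu=4M\pm1$ we have
\begin{equation}
\sum_{m\ \rm odd}B_{\nu+2mM}(t)\le\left[\frac{\theta}{0.6\,(1-\theta^2)}+o(1)\right]B_\nu(t)\le\frac45B_\nu(t).
\end{equation}
For $t\le t_\nu$ this follows from Eq.~\eqref{eq:conv} and $b_{2mM}\le\theta^m/0.6$. For $t\ge t_\nu$ it follows from $B_\nu\ge0.6\,b_\nu$ and $b_{\nu+2mM}/b_\nu=\theta^m+o(1)$, these ratios being dominated by $\theta^m/0.6$. Thus $R_\nu\ge B_\nu/5$. Since $R_\nu=B_\nu-R_{\nu+2M}$, we get
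\begin{equation}\label{eq:D}
\tfrac15(B_{2M-1}+B_{2M+1})\le D\le B_{2M-1}+B_{2M+1}.
\end{equation}

Next we compare $D$ with $B_1$. If $\theta\to0$, then $D/B_1\to0$ uniformly, by Eq.~\eqref{eq:conv} for $t\le t_1$ and by Eq.~\eqref{eq:B} for $t\ge t_1$. If $\alpha M$ is bounded, Eqs.~\eqref{eq:B} and~\eqref{eq:conv} give $D/B_1\to0$ for $t\le M/2$. For $t\ge M/2$ we then have $B_1\to1$ and $D\le2A_1\theta+o(1)\le e^{-\epsilon}+o(1)$. In every case $S\asymp B_1$.

Consequently each of $F=1,S,D$ is nonnegative and satisfies $F(t)\gtrsim\sup_{t'\le t}F(t')$. The inverse of the operator $1-g^2k*$ is the identity plus a convolution of $L^1$ norm $O(g^2)$. It therefore maps each such $F$ to a function that is at least $F/2$. After this inverse is applied, Eq.~\eqref{eq:volterra} has a nonnegative kernel, and iteration gives $\tilde c\ge1/2$ and $\phi\ge S/2$. Using $B_1\gtrsim\min(t,1/\beta)$, we conclude that
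\begin{equation}\label{eq:cohrate}
-\frac{d}{dt}c^2\gtrsim g^2\min(t,1/\beta)\,e^{-2g^2t}\qquad\text{for all }t\ge0 .
\end{equation}

\subsection{Below the Threshold}\label{sec:below}

If $|c|$ is nonincreasing, then $c\ge0$ and $\phi\ge0$. To prove part (b) we show that $\phi$ takes a negative value.

First let $M\le g^{-5}$ and $\delta M\le\mu_*-\epsilon$. Choose $\alpha=\max(\delta,0)$ and put $\delta_-=\alpha-\delta\in[0,g^2]$. The kernel in Eq.~\eqref{eq:volterra} becomes $-\delta_-+g^2(1-S)$. Consider times up to $t_*=t_{2M-1}$, the peak of the first echo. Later echoes are exponentially small there by Eq.~\eqref{eq:conv}, and Eq.~\eqref{eq:airy} gives
\begin{equation}
g^2\int_0^{t_*}|1-S|\,dt\lesssim g^2M^{1/3}\to0,\qquad S(t_*)=1-2A_1e^{-\alpha M}+o(1).
\end{equation}
The constant part of the kernel is inverted by the operator $1-\delta_-e^{-\delta_-t}*$, whose norm on bounded functions is at most $2$. The rest of the kernel contributes $o(1)$. Hence $\tilde c(t_*)=e^{-\delta_-t_*}+o(1)$ and
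\begin{equation}\label{eq:neg}
\phi(t_*)=e^{-\delta_-t_*}-2A_1e^{-\alpha M}+o(1)\le1-e^{\epsilon}+o(1)<0 .
\end{equation}
Since $\epsilon$ is arbitrary, this proves both claims of (b) for $M\le g^{-5}$.

Now let $M>g^{-5}$, so that the hypothesis of (b) gives $g^2-\kappa\ge\epsilon g^2/2$. Choose $\alpha=0$, for which $\hat\phi(s)=u_1/(s-\kappa+g^2u_1)$, and put $s_1=g^{9/2}$. For $\Re s\ge s_1/2$, the difference $u_1-\zeta$ and its first two derivatives are exponentially small in $g^{-1/2}$. Moreover, $s-\kappa+g^2\zeta\ge g^2-\kappa$ for real $s\ge0$. Thus $\hat\phi$ has no real singularity in $[s_1/2,\infty)$.

Suppose that $\phi\ge0$. By Landau's theorem, the transform of a nonnegative function is singular at the real point of its abscissa of convergence~\cite{Widder}. The Laplace integral therefore converges at $s_1$, and positivity implies
\begin{equation}\label{eq:landau}
|\hat\phi''(s_1+2i)|\le\hat\phi''(s_1).
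\end{equation}
The right side is $O[(g^2-\kappa)^{-3}]=O(g^{-6})$. The left side is dominated by the band-edge singularity of $\zeta''=2(s^2+4)^{-3/2}$ and is of order $s_1^{-3/2}=g^{-27/4}$. This contradiction completes the proof of (b).

\section{Population of the Qubit}\label{sec:pop}

To finish part (a) we must show that $\dot n\le0$ whenever $\delta M\ge\mu_*+\epsilon$. The term $\ninc$ is small, but it outlives $c^2$, so at long times we need its sign. We may assume that $g^2/\kappa\to b\in[0,1]$ and $\kappa M\to\mu\in[\mu_*,\infty]$. Note that $b=1$ forces $\mu=\infty$.

\subsection{Separation of the Slowest Amplitude}

From $s=\zeta^{-1}-\zeta$ we have $|\zeta(s)|\le\zeta(\Re s)$ and $|\zeta|\le2/|s|$. Hence, for $\Re s\gtrsim\kappa$,
\begin{equation}\label{eq:ubound}
|u_j|\lesssim|\zeta|^j,\qquad|\zeta|\lesssim(\beta+|\Im s|)^{-1},\qquad\|u\|\lesssim|\zeta|\sqrt{\beta/\kappa},
\end{equation}
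where $u=(u_1,\dots,u_N)$. Put $w=\kappa\xi$. The function $1/(\kappa\hat c)$ equals $\xi+O(1)$ on closed half-planes inside $\Re\xi>-1$. It converges there, locally uniformly, to $\xi+b\tanh[\mu(1+\xi)/2]$.

For $b<1$ the limit has a simple real zero $\xi_0\in[-b,0]$ and no other zero with $\Re\xi\ge\xi_0$. This is obvious if $b=0$ or $\mu=\infty$. Otherwise a zero obeys $(b+\xi)/(b-\xi)=e^{-\mu(1+\xi)}$. If $\Re\xi\ge\xi_0$, it then lies in the disk $|b+\xi|\le e^{-\mu(1+\xi_0)}|b-\xi|$, whose rightmost point is $\xi_0$. By Hurwitz's theorem, $\hat c$ has a simple real pole $-\lambda$ with residue $Z\asymp1$, where
\begin{equation}
\lambda=g^2u_1(\kappa-\lambda)\asymp g^2/\beta,\qquad\lambda\le g^2 .
\end{equation}
Fix $0<\eta\le1/4$ so small that $\xi_0-4\eta>-1$ and $\hat c$ has no other pole with $\Re w\ge-\lambda-4\eta\kappa$. We set
\begin{equation}
\varrho=\lambda+3\eta\kappa,\qquad\sigma=2\lambda+\eta\kappa .
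\end{equation}
For $b=1$ the limit is $\xi+1$, and no pole needs to be separated. In that case we set $Z=0$, $\varrho=\sigma=\kappa/2$, and $\eta=1/4$.

In both cases $|\hat c(w)|\lesssim1/(\kappa+|w|)$ on the line $\Re w=-\varrho$. Let $dm$ be the measure $\hat c(w)dw/2\pi i$ on this line, plus a point mass $Z$ at $-\lambda$. Shifting the inversion contour for Eq.~\eqref{eq:amp} gives
\begin{equation}\label{eq:contour}
\psi_j(t)=g\int e^{wt}u_j\,dm,\qquad U_{jk}(t)=U^0_{jk}(t)+(-1)^kg^2\int e^{wt}u_ju_k\,dm .
\end{equation}
By Eq.~\eqref{eq:ubound}, $\int|\zeta|^p|dm|=\tO(\beta^{-p})$ for $p=1,2$. Since $\dot c=-g\psi_1$ and $c(\infty)=0$, we get for $b<1$
\begin{equation}\label{eq:casym}
-\frac d{dt}c^2=2\lambda Z^2e^{-2\lambda t}+\tO(\lambda e^{-\sigma t}).
\end{equation}

We now square Eq.~\eqref{eq:contour} and isolate the product of the two point masses. With $v_j=Zg^2u_j(\kappa-\lambda)^2$,
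\begin{equation}
a=a_r+\frac{Zv}{z+2\lambda},\qquad T=T_r+\frac{vv^T}{z+2\lambda}.
\end{equation}
Let $T^0$ be the matrix $T$ at $g=0$. In the strip $-\sigma-\eta\kappa\le\Re z\le\kappa$, the remainders are analytic and obey
\begin{equation}\label{eq:est}
\|v\|\lesssim\frac{g^2}{\sqrt{\kappa\beta^3}}\le g,\qquad
\|a_r\|\lesssim\frac{g^2}{\sqrt{\kappa\beta^3}}\,\frac{\ln^2(2+|z|/\kappa)}{\kappa+|z|},\qquad
\kappa\|T_r-T^0\|=\tO(g^2).
\end{equation}
The first bound follows from Eq.~\eqref{eq:ubound}. For the second, write $a_j=g^2\iint u_ju_j'\,(z-w-w')^{-1}dm\,dm'$. The vector $(u_ju'_j)$ has norm $O(1/\sqrt{\kappa\beta^3})$, and $\Re(z-w-w')\ge\eta\kappa$ in every term of $a_r$. It remains to integrate at most twice, using the elementary estimate
\begin{equation}
\int\frac{\ln^p(2+|y|/\kappa)\,dy}{(\kappa+|y|)(\kappa+|Y-y|)}\lesssim\frac{\ln^{p+1}(2+|Y|/\kappa)}{\kappa+|Y|},\qquad p=0,1 .
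\end{equation}
For the third bound, the cross term in $U_{jk}^2$ is, up to signs of columns, $2g^2\int e^{wt}\diag(u)\,U^0\diag(u)\,dm$. The remaining term is $g^4$ times a double integral of rank-one matrices of norm $O(|\zeta\zeta'|^2\beta/\kappa)$. Once $vv^Te^{-2\lambda t}$ is removed, both have norm $\tO(g^2e^{-(\sigma+2\eta\kappa)t})$. Integrating over $t$ gives the claim.

For $|z|\ge C\beta$ with $C$ large, the Neumann series gives $\|a\|\lesssim g^2|z|^{-3}$ and $\|W^{-1}\|\lesssim\kappa$, because each factor $\psi_j$ needs one hop of amplitude $g$. Thus
\begin{equation}\label{eq:tail}
|\hat n_{\rm inc}(z)|\lesssim\kappa g^4|z|^{-6},\qquad|z|\ge C\beta .
\end{equation}

\subsection{Short Times}

Define $t_g=\ln(1/g)/2\kappa$. On the line $\Re z=1/t_g$, Eqs.~\eqref{eq:contr} and~\eqref{eq:est} give $\hat n_{\rm inc}=\tO[g^4\beta^{-3}(\kappa+|z|)^{-2}]$. Inverting along this line and using Eq.~\eqref{eq:tail}, we find $\dot n_{\rm inc}=\tO(g^4\beta^{-3})$ and $\ddot n_{\rm inc}=\tO(g^4\beta^{-2})$ for $t\le t_g$. Since $\dot n_{\rm inc}(0)=0$,
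\begin{equation}\label{eq:short}
\dot n_{\rm inc}(t)=\tO(g^4\beta^{-2})\min(t,1/\beta),\qquad t\le t_g .
\end{equation}
On this interval $e^{-2g^2t}\ge g$. Equation~\eqref{eq:cohrate} therefore dominates Eq.~\eqref{eq:short}, and $\dot n\le0$ for $t\le t_g$.

\subsection{Reality and Positivity of the Slow Modes}

We next show that all slow modes are nonoscillating and carry nonnegative weight. A Schur complement turns Eq.~\eqref{eq:renewal} into
\begin{equation}\label{eq:V}
\hat n_{\rm inc}=\mathbf a^T\mathbb V^{-1}\mathbf a-\frac{Z^2}{z+2\lambda},\qquad
\mathbf a=\begin{pmatrix}Z/\sqrt\kappa\\ \sqrt\kappa\,a_r\end{pmatrix},\qquad
\mathbb V=\begin{pmatrix}(z+2\lambda)/\kappa&-v^T\\-v&\frac12-\kappa T_r\end{pmatrix}.
\end{equation}
The lower right block of $\mathbb V^{-1}$ is $W^{-1}/\kappa$. For $b=1$ the first row and column are absent.

For an analytic symmetric matrix $F(z)$ that is real on the real axis, and for $\ell>0$, define
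\begin{equation}
\mathcal I[F]=\frac{\Im F}{\Im z}+\ell\,\Re F ,
\end{equation}
extended by continuity to real $z$. Write $\tau=z+2\kappa=x+iy$. In the strip of Eq.~\eqref{eq:est} we have $x\asymp\kappa$. We claim that, for a suitable $\ell=\ell(x)\le1/\kappa$,
\begin{equation}\label{eq:positive}
\mathcal I[\mathbb V]\gtrsim1/\kappa\qquad\text{for }-\sigma\le\Re z\le0 .
\end{equation}
By Cauchy's estimate, a term that is $o(1)$ in the wider strip of Eq.~\eqref{eq:est} changes $\mathcal I$ by $o(1/\kappa)$. We may thus drop $v$ and replace $T_r$ by $T^0$. The upper left entry contributes at least $(1-\eta)/\kappa$. It remains to prove $\mathcal I[1/2\kappa-T^0]\gtrsim\kappa^{-2}$.

\emph{Case $b=0$.} Let $\varphi_p$ and $\epsilon_p$ be the real eigenvectors and energies of the chain. Then $T^0=\sum_{pp'}f_{pp'}E_{pp'}$, where $f_{pp'}=\tau/[\tau^2+(\epsilon_p-\epsilon_{p'})^2]$ and $(E_{pp'})_{jk}=\varphi_p(j)\varphi_{p'}(j)\varphi_p(k)\varphi_{p'}(k)$. The matrices $E_{pp'}$ are positive semidefinite and sum to the identity. Each $f=f_{pp'}$ satisfies $\Re f/x-\Im f/y=2|f|^2$. With $\ell=1/x$,
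\begin{equation}
\mathcal I\Big[\frac1{2\kappa}-f\Big]=2|f|^2-\frac{2\Re f}x+\frac1{2\kappa x}\ge\frac{x-\kappa}{2\kappa x^2}.
\end{equation}
This suffices, because $x\ge2\kappa-\sigma\ge3\kappa/2$ when $b=0$.

\emph{Case $b>0$.} Now $x$ may be smaller than $\kappa$, but $\kappa\to0$, and $T^0$ can be diagonalized asymptotically. We extend $T$, $T^0$, $a$, and $v$ by zero to two auxiliary sites, $0$ and $M$, which does not change $\hat n_{\rm inc}$. Vectors then become even functions on a ring of $2M$ sites, with half the ring sum as scalar product. By the method of images,
\begin{equation}
(U^0_{jk})^2=e^{-2\kappa t}|P_{j-k}-P_{j+k}|^2,\qquad P_j=\langle e^{ipj-2it\cos p}\rangle_p ,
\end{equation}
where $\langle\cdot\rangle_p$ averages over the ring momenta. On even functions, $T^0$ is therefore the transform, at argument $\tau$, of the ring kernel $|P_{j-k}|^2-P_{j-k}\overline{P_{j+k}}$.

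By Parseval's identity, the transform of the second term has squared Hilbert--Schmidt norm at most $2\langle|\tau+2i(\cos p-\cos p')|^{-2}\rangle_{p,p'}$. The fraction of momenta with $\cos p$ in any interval of length $d$ is $O(\sqrt d+1/M)$. A dyadic sum over $d\ge\kappa$ bounds this average by $O[\kappa^{-2}(\sqrt\kappa+1/M)]$.

The first term is a convolution. Its eigenvectors are $\cos qj$, with $q=\pi m/M$ and $m=0,\dots,M$. Its eigenvalues are $\langle[\tau-i\omega_q\sin(p+q/2)]^{-1}\rangle_p$, where $\omega_q=4\sin(q/2)$. The averaged function has total variation at most $2\pi/x$ in $p$, so replacing the sum by an integral costs $O(1/\kappa M)$. Altogether,
\begin{equation}\label{eq:kin}
\kappa\|T^0-T^{\rm kin}\|\to0,\qquad T^{\rm kin}=\diag_q\big[(\tau^2+\omega_q^2)^{-1/2}\big].
\end{equation}
This is the kernel that produces the known diffusive modes of the dephasing chain~\cite{EG,MEP}. Write $\sqrt{\tau^2+\omega_q^2}=\Omega=\Omega_1+i\Omega_2$, so that $\Omega_1>0$ and $\Omega_1\Omega_2=xy$. With $\ell=x/16\kappa^2$,
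\begin{equation}
\mathcal I\Big[\frac1{2\kappa}-\frac1\Omega\Big]=\frac{x-\ell\Omega_1^2}{\Omega_1|\Omega|^2}+\frac\ell{2\kappa}\ge\frac\ell{4\kappa}.
\end{equation}
Indeed, the first term is nonnegative if $\Omega_1\le4\kappa$, and it is at least $-\ell/\Omega_1$ otherwise. This proves Eq.~\eqref{eq:positive}.

For any vector $X$ we have $X^\dagger\mathcal I[\mathbb V]X\le(\ell+1/|y|)\,|X^\dagger\mathbb VX|$. Equation~\eqref{eq:positive} thus yields
\begin{equation}\label{eq:resolvent}
\|\mathbb V^{-1}\|\lesssim1+\kappa/|y|,\qquad\|W^{-1}\|\lesssim\kappa\,(1+\kappa/|y|),\qquad-\sigma\le\Re z\le0 .
\end{equation}
All poles $-\lambda_k$ of $\mathbb V^{-1}$ in this strip are therefore real and simple. A residue $\mathsf R$ is real and symmetric, and it obeys $\mathbb V\mathsf R=0$ and $\mathsf R=\mathsf R\mathbb V'\mathsf R$ at the pole. Hence $\mathsf R=\mathsf R\,\mathcal I[\mathbb V]\,\mathsf R\ge0$. The residues $r_k$ of $\mathbf a^T\mathbb V^{-1}\mathbf a$ are thus nonnegative.

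\subsection{Long Times}

Since $\dot n_{\rm inc}(0)=0$, the inversion formula can be written as
\begin{equation}
\dot n_{\rm inc}(t)=\frac1{2\pi i}\int\left(e^{zt}-e^{-\sigma t}\right)z\,\hat n_{\rm inc}(z)\,dz .
\end{equation}
We move the contour to $\Re z=-\sigma$. There the bracket is bounded by $e^{-\sigma t}\min(2,t|y|)$, which cancels the factor $1/|y|$ in Eq.~\eqref{eq:resolvent}. Equations~\eqref{eq:est}, \eqref{eq:tail}, and~\eqref{eq:V} then give
\begin{gather}
-\dot n_{\rm inc}=\Lambda(t)-2\lambda Z^2\left(e^{-2\lambda t}-e^{-\sigma t}\right)+\tO\big[g^4\beta^{-3}(1+\kappa t)e^{-\sigma t}\big],\label{eq:long}\\
\Lambda(t)=\sum_{\lambda_k<\sigma}r_k\lambda_k\left(e^{-\lambda_kt}-e^{-\sigma t}\right)=t\sum_{\lambda_k<\sigma}r_k\lambda_k\int_{\lambda_k}^\sigma e^{-\nu t}d\nu\ \ge0 .
\end{gather}
We must show that $\Lambda$ exceeds the error terms for all $t\ge t_g$.

\emph{Case $b<1$.} Adding Eq.~\eqref{eq:casym} gives
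\begin{equation}\label{eq:longI}
-\dot n=\Lambda(t)+\tO\big[\lambda(1+\kappa t)e^{-2\lambda t-\eta\kappa t}\big].
\end{equation}
At $t=t_g/2$ and $t=t_g$, the factor $e^{-\eta\kappa t}$ is a positive power of $g$. Comparing Eq.~\eqref{eq:longI} with Eqs.~\eqref{eq:casym} and~\eqref{eq:short}, we find $\Lambda=[1+o(1)]\,2\lambda Z^2e^{-2\lambda t}$ at both times. The function $e^{2\lambda t}\Lambda(t)/t$ is a positive mixture of exponentials, so it is logarithmically convex. Between $t_g/2$ and $t_g$ it falls by a factor of less than $3$. Consequently
\begin{equation}
\Lambda(t)\ge\lambda Z^2e^{-2\lambda t}\,9^{-(t-t_g)/t_g},\qquad t\ge t_g .
\end{equation}
Since $\kappa t_g\to\infty$, this dominates the error in Eq.~\eqref{eq:longI}, and $\dot n<0$.

\emph{Case $b=1$.} Here $Z=0$, and the sign is decided by the diffusive modes. We need a lower bound on their weight. On the circle with diameter $[-\kappa/4,0]$, consider
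\begin{equation}\label{eq:I}
I=-\frac1{2\pi i}\oint z\Big(z+\frac\kappa4\Big)\,a^TW^{-1}a\,dz=\sum_{\lambda_k<\kappa/4}r_k\lambda_k\Big(\frac\kappa4-\lambda_k\Big).
\end{equation}
On this circle $|z(z+\kappa/4)|=\kappa|y|/4$ and $\kappa\|a\|^2\lesssim1$, so the integrand is $O(\kappa^2)$ by Eq.~\eqref{eq:resolvent}. The same is true when $W$ is replaced by $1/2\kappa-T^{\rm kin}$. By Eqs.~\eqref{eq:est} and~\eqref{eq:kin}, the two integrands differ by $o(\kappa^2)$ at every fixed nonreal $z/\kappa$. Dominated convergence shows that the replacement changes $I$ by $o(\kappa^3)$.

After the replacement, the poles lie at $-\lambda_q$ with $\lambda_q=2\kappa-(4\kappa^2-\omega_q^2)^{1/2}$. Their residues, for $q>0$, obey
\begin{equation}
r_q\ge\frac{8\kappa^2}M\Big[\sum_ja_j(-\lambda_q)\cos qj\Big]^2 .
\end{equation}
Integrating $\frac d{dt}\sum_{j\ge0}\psi_j^2=-2\kappa\sum_{j\ge1}\psi_j^2$ gives $\sum_ja_j(0)=1/2\kappa$. Also $a_j(-\lambda_q)\ge a_j(0)\ge0$. The double integral for $a_j$ gives $a_j(-\lambda_q)\lesssim\zeta(\kappa/2)^{2j}$, whence $\sum_jj^2a_j(-\lambda_q)\lesssim\kappa^{-3}$. The bracket is therefore at least $1/4\kappa$ for $q\le\epsilon_1\kappa$, where $\epsilon_1$ is a small constant.

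Because $\kappa M\to\infty$, the number of momenta in $[\epsilon_1\kappa/2,\epsilon_1\kappa]$ is of order $\kappa M$. Each has $r_q\ge1/2M$ and $\kappa\lesssim\lambda_q\le\kappa/8$, and all other poles contribute nonnegatively. Thus $I\gtrsim\kappa^3$. By Eq.~\eqref{eq:I}, $\sum_{\lambda_k<\kappa/4}r_k\lambda_k\gtrsim\kappa^2\ge g^4$, and so
\begin{equation}
\Lambda(t)\gtrsim g^4e^{-\kappa t/4},\qquad t\ge t_g .
\end{equation}
This dominates the error $\tO[g^4(1+\kappa t)e^{-\kappa t/2}]$ in Eq.~\eqref{eq:long}. Hence $\dot n_{\rm inc}<0$ for $t\ge t_g$, and Eq.~\eqref{eq:cohrate} gives $\dot n<0$. The proof of part (a) is complete.

\section{Application to Infinite Chains}\label{sec:app}

\subsection{XX Chain without Disorder}

At fixed $t$, the functions $c$ and $n$ converge as $N\to\infty$, and the limits are continuous in $\kappa$, because the generator is bounded and local. Monotonicity survives pointwise limits. Part (a), with any fixed $\epsilon$, therefore gives Markovianity at $N=\infty$ for $\kappa>g^2$, and then for $\kappa=g^2$.

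For $\kappa<g^2$ we have $u_1=\zeta$, and we may let $s_1\downarrow0$ in Eq.~\eqref{eq:landau}. The right side stays bounded and the left side diverges, so $\phi\ge0$ is impossible. This half of part (c) also follows from the oscillating tail found in Ref.~\cite{LonghiLoss}. The theorem is now proved.

\subsection{XX Chain with Disorder}

Let the fields $h_j$ be independent and uniformly distributed in an interval, and fix $\omega_0$. The semi-infinite chain then almost surely has pure point spectrum, with $\sum_kp_k/\epsilon_k^2<\infty$~\cite{AW}. Here $\epsilon_k$ are the one-particle energies measured from $\omega_0$, and $p_k$ are the weights of the eigenstates on site $1$. For bounded $t$ and $\kappa$,
\begin{equation}
\frac d{dt}|c|^2=-2g^2F_\kappa(t)+O(g^4),\qquad F_\kappa(t)=\int_0^te^{-\kappa t'}\sum_kp_k\cos(\epsilon_kt')\,dt' .
\end{equation}
The transform $\hat F_0(s)=\sum_kp_k/(s^2+\epsilon_k^2)$ stays bounded as $s\downarrow0$, whereas $\hat F_0(s+i\epsilon_k)$ diverges. This is impossible for a nonnegative function, so $F_0(t)<0$ at some time.

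By continuity, the qubit is non-Markovian whenever $g$ and $\kappa$ both lie below a positive constant that depends on the sample. The threshold of a localized chain thus stays positive as $g\to0$, while that of the clean chain vanishes as $g^2$.

\section{Discussion}\label{sec:disc}

Each term in Eq.~\eqref{eq:main} can be read off from Eq.~\eqref{eq:neg}. After one round trip the outgoing flux has fallen by $e^{-g^2M}$. The echo opposes it with relative strength $2A_1e^{-\kappa M}$, where the factor $2$ comes from reflection at the end that carries the qubit and $A_1$ from lattice dispersion. Balancing the two gives $\kappa=g^2+\ln(2A_1)/M$. In very long chains, the band edges enforce the same leading term. Part (a) shows that neither later echoes nor noise-induced returns impose a stronger condition.

For $J=4$, the bracket in Eq.~\eqref{eq:main} is $g^2/4+0.9356/(N+1)$, to be compared with the estimate $0.862/(N+1)$ of Ref.~\cite{ZYL}. The inverse-length law thus holds only for $N\ll J^2/g^2$, and with a larger constant.

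Reference~\cite{ZYL} tested only the population. That test has the same threshold as ours whenever $g^2M$ stays bounded. Above the threshold this is part (a). For $\delta M\le\mu_*-\epsilon$, Eq.~\eqref{eq:neg} gives $dc^2/dt\gtrsim g^2$ at $t_*$. To bound $\ninc$ in this regime, place the contours at $\Re w=C/M$ and $\Re z=3C/M$ with $C$ large. Then $|\hat c|\le2/|w|$, no pole is crossed, and the bounds on $u$, $a$, and $W^{-1}$ that led to Eq.~\eqref{eq:short} hold with $\kappa$ replaced by $1/M$. Hence $\dot n_{\rm inc}(t_*)=\tO(g^4)$, and the population also rises at $t_*$.

Several questions remain open. Our proof gives no numerical values for $g_0$, $g_\epsilon$, or $N_\epsilon$. It does not cover odd $N$ or a detuned qubit. We have not determined the threshold of the population alone when $g^2N\to\infty$. We have also not shown that the evolution above $\gamma_c$ satisfies the stronger condition of divisibility into completely positive maps.

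\section{Conclusion}

We have derived the asymptotically sharp dephasing threshold for information backflow to a qubit weakly coupled to an XX chain, with all orders in the coupling and all times under control. For the semi-infinite chain the threshold is exactly $g^2/J$, so a finite amount of noise is needed even in the thermodynamic limit. The dependence of the threshold on $g$ separates clean from localized chains, and it can be obtained from measurements on the qubit alone.

\end{document}
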